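\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\blk}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Order Bound Beyond Acute Semigroups\\
and the Oneto--Tamone Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda=\{\lambda_0<\lambda_1<\dots\}$ be a non-ordinary numerical
semigroup with multiplicity $e$, conductor $c$ and dominant $d$. Let $m$ be the
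last index at which the sequence $\nu_i=\#\{j\mid\lambda_i-\lambda_j\in\Lambda\}$
decreases, so that the order bound of the associated one-point codes equals
$\nu_{i+1}$ from $i=m$ on. Bras-Amor\'os computed $m$ for acute semigroups, and
Oneto and Tamone conjectured that $\lambda_m\geq c+d-e$ in general. We disprove
this conjecture with an explicit infinite family in which
$\lambda_m=c+d-\frac76e+109$. We then prove that every non-ordinary numerical
semigroup satisfies $\lambda_m\geq 2c-Ce(\log e)^2$, where $C$ is an absolute
constant. This bound is optimal up to the factor $(\log e)^2$.
\end{abstract}

\section{Introduction}

Write $\N_0$ for the non-negative integers. Throughout,
$\Lambda=\{\lambda_0<\lambda_1<\dots\}$ is a \emph{numerical semigroup}, that
is, a cofinite submonoid of $\N_0$. Its \emph{genus} $g$ counts its \emph{gaps},
the elements of $\N_0\setminus\Lambda$. Its \emph{multiplicity} is
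$e=\lambda_1$, and its \emph{conductor} $c$ is the least integer with
$c+\N_0\subseteq\Lambda$. It is \emph{ordinary} if
$\Lambda=\{0\}\cup(c+\N_0)$. If it is not, the largest element $d<c$ of
$\Lambda$ is positive and is called the \emph{dominant}. The run of consecutive
elements of $\Lambda$ ending at $d$ begins at the \emph{subconductor} $c'$, and
the element of $\Lambda$ preceding $c'$ is the \emph{subdominant} $d'$. We put
$\ell=c-1-d$. A non-ordinary semigroup is \emph{acute} if $c-d\leq c'-d'$.

For $n\in\N_0$ let $\nu(n)=\#\{s\in\Lambda\mid n-s\in\Lambda\}$, and let
$\nu_i=\nu(\lambda_i)$. When $\Lambda$ is the Weierstrass semigroup of a family
$(C_i)$ of one-point codes, the minimum distance of $C_i$ is at least the
\emph{order bound}
\[
d_{ORD}(C_i)=\min\{\nu_j\mid j>i\},
\]
see \cite{FeRa,KiPe,HoLiPe}. The sequence $(\nu_i)$ is eventually increasing,
and it decreases somewhere if and only if $\Lambda$ is non-ordinary
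\cite[Section~VII]{Br}. For non-ordinary $\Lambda$ we may therefore define
\[
m=\max\{i\mid \nu_i>\nu_{i+1}\}.
\]
This is the least integer such that $d_{ORD}(C_i)=\nu_{i+1}$ for all $i\geq m$.

The main theorem of Bras-Amor\'os \cite{Br} says that
$\lambda_m=\min\{c+c'-2,2d\}$ when $\Lambda$ is acute. Munuera and Torres
\cite{MuTo} extended it to near-acute semigroups, and Oneto and Tamone
\cite{OnTa1,OnTa2,OnTa3} treated many further cases. They proved that
$\lambda_m\leq 2d$ always holds. They also proved that $\lambda_m=\tilde s+d$
whenever $\tilde s\geq d'+c'-d$, where $\tilde s$ is the largest $s\in\Lambda$
with $s-\ell\notin\Lambda$. For arbitrary semigroups they conjectured
\cite[Conjecture~3.5]{OnTa3} that
\begin{equation}\label{eq:conj}
\lambda_m\geq c+d-e,
\end{equation}
and they verified this if $\ell\leq3$, if $e\leq 8$, and if the Cohen--Macaulay
type is at most $7$, among other cases (see also \cite{DeOnTa}). To our
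knowledge the conjecture has remained open, and no non-trivial lower bound on
$\lambda_m$ has been proved for all semigroups.

Our first purpose is to show that \eqref{eq:conj} is false. It fails for a
semigroup of multiplicity $660$, and it can fail by $e/6-109$ with $e$
arbitrarily large.

Our second purpose is to find a true statement to replace it. Since
$d\geq c-e$, the conjecture predicted that $2c-\lambda_m$ is at most $2e$,
however large the conductor is. We prove, with no hypothesis on the non-ordinary
semigroup $\Lambda$, that
\[
2c-\lambda_m\leq Ce(\log e)^2
\]
for an absolute constant $C$. There are semigroups of every multiplicity with
$2c-\lambda_m=2e$, so at most the logarithmic factor is superfluous. We do not
decide whether it can be removed.

In Section~\ref{sec:inv} we express $m$ through a count of inversions and
recover the formula for acute semigroups. The counterexamples are in
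Section~\ref{sec:conj}. In Section~\ref{sec:ineq} we prove an inequality for the
inversions of any set closed under a translation, and in
Section~\ref{sec:bound} we deduce the lower bound on $\lambda_m$.

All intervals are intervals of integers, logarithms are natural, and $\chi(P)$
is $1$ or $0$ according as $P$ is true or false. For a set $X\subseteq\Z$ we
write $X(z)=\sum_{x\in X}z^x$.

\section{Inversions and the sequence $(\nu_i)$}\label{sec:inv}

\begin{definition}
A \emph{tail set} is a set $K\subseteq\Z$ which is bounded below and contains
all large integers. An \emph{inversion} of $K$ is a pair of integers $(x,a)$
with $x\in K$, $a\notin K$ and $x<a$. We let $E(t)$ be the number of inversions
with $x+a=t$, and we put
\[
\Delta(t)=E(t)-E(t-1),\qquad
G(z)=\sum_t\Delta(t)z^t=(1-z)\sum_tE(t)z^t .
\]
We also put
\[
\sigma(z)=K(z)-\frac1{1-z}
=\sum_{x\in K,\ x<0}z^x-\sum_{a\notin K,\ a\geq0}z^a .
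\]
\end{definition}

A tail set has finitely many inversions, so $G$ and $\sigma$ are Laurent
polynomials. The inversions are the boxes of the Young diagram attached to $K$
as in \cite{KeNa}. That diagram is usually studied through the hook lengths
$a-x$, whereas we need the sums $a+x$.

\begin{lemma}\label{lem:identity}
For every tail set,
\begin{equation}\label{eq:identity}
2G(z)=(1+z)\sigma(z^2)-2\sigma(z)-(1-z)\sigma(z)^2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The sum of $z^{x+y}$ over all pairs of integers $x<y$ with $x\in K$ is
$zK(z^2)/(1-z)$. The pairs with $y\in K$ contribute $(K(z)^2-K(z^2))/2$, and
the remaining pairs are the inversions. Hence
\[
2G(z)=(1+z)K(z^2)-(1-z)K(z)^2 .
\]
Now substitute $K(z)=\sigma(z)+1/(1-z)$.
\end{IEEEproof}

Given a non-ordinary semigroup $\Lambda$, we apply these notions to its
standard canonical ideal
\[
K=\{x\in\Z\mid c-1-x\notin\Lambda\}.
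\]
This is a tail set with $\min K=0$ and $K+e\subseteq K$. We write
\[
B=\N_0\setminus K=\{c-1-s\mid s\in\Lambda,\ s<c\}.
\]
Then $\sigma(z)=-B(z)$ and $\min B=\ell$, and $\ell<e$ because $d+e\geq c$. The
pair $(0,\ell)$ is an inversion, so $E$ is a non-zero function with finite
support. Thus
\[
\tau=\min\{t\mid\Delta(t)<0\}
\]
is well defined.

The next statement is elementary. It puts in a compact form the analysis of
$\nu(n+1)-\nu(n)$ which is carried out by cases in \cite{Br,OnTa3}.

\begin{proposition}\label{prop:criterion}
Let $\Lambda$ be a non-ordinary numerical semigroup.
\begin{enumerate}
\item If $\tau\leq c-2$ then $\lambda_m=2c-2-\tau$. Otherwise $\lambda_m<c$.
\item Let $b(t)$ be the coefficient of $z^t$ in $(1-z)B(z)^2$. Then $\tau$ is
the least $t$ such that $b(t)>2\chi(t\in B)$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Let $n\in\N_0$ and $t=2c-2-n$. The map $(x,a)\mapsto c-1-a$ is a bijection from
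the inversions with $x+a=t$ to the elements $s\in\Lambda$ with $2s<n$ and
$n-s\notin\Lambda$. Therefore
\[
\nu(n)=\#\{s\in\Lambda\mid 2s<n\}+\#\{s\in\Lambda\mid 2s\leq n\}-2E(t),
\]
and so
\[
\nu(n+1)-\nu(n)=2\Delta(t)+\chi(\lceil n/2\rceil\in\Lambda).
\]
It follows that $\nu(n)>\nu(n+1)$ if and only if $\Delta(t)<0$. Since
$\lambda_{i+1}=\lambda_i+1$ whenever $\lambda_i\geq c$, this proves 1).

By \eqref{eq:identity},
\[
2\Delta(t)=2\chi(t\in B)-b(t)-\chi(\lfloor t/2\rfloor\in B).
\]
The left-hand side is even and the last term is $0$ or $1$. So
$\Delta(t)\geq0$ if and only if $b(t)\leq2\chi(t\in B)$, which proves 2).
\end{IEEEproof}

As an illustration we derive the main theorem of \cite{Br}.

\begin{corollary}[Bras-Amor\'os]\label{cor:acute}
If $\Lambda$ is non-ordinary and acute, then $\lambda_m=\min\{c+c'-2,2d\}$.
\end{corollary}

\begin{IEEEproof}
Let $p=d-c'+1$. The set $B$ begins with $[\ell,\ell+p)$. Its next element is
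$c-1-d'$, which is at least $2\ell+p$ because $\Lambda$ is acute. Hence, for
$t<2\ell+p$, the number $E(t)$ counts the pairs in
$[0,\ell)\times[\ell,\ell+p)$ with sum $t$. This count first decreases at
$t=\ell+\max\{\ell,p\}<2\ell+p$. So $2c-2-\tau=\min\{2d,c+c'-2\}$. Both $2d$
and $c+c'-2$ are at least $c$, and Proposition~\ref{prop:criterion} applies.
\end{IEEEproof}

\begin{example}
The semigroup $\{0,20,21,26,27,32\}\cup[39,\infty)$ is not acute. Here
$B=\{6,11,12,17,18,38\}$ and
\[
(1-z)B(z)^2=z^{12}-z^{13}+2z^{17}-2z^{19}+z^{22}+\cdots .
\]
Since $12,17\in B$ and $22\notin B$, we get $\tau=22$ and $\lambda_m=54$. This
is the value found in \cite{OnTa3}.
\end{example}

\section{On the conjecture of Oneto and Tamone}\label{sec:conj}

In terms of $\tau$, inequality \eqref{eq:conj} says that $\tau<e+\ell$. We
construct semigroups with $e=6\ell$ for which $\tau$ is close to $8\ell$.

\begin{definition}
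Let $\ell\geq110$ and $h\geq2$ be integers, and let $e=6\ell$. Let
$B_0\subseteq[\ell,e)$ be the union of the twelve disjoint intervals
\[
\begin{array}{lll}
{[\ell,\ \ell+1)}, & {[2\ell,\ 2\ell+24)}, & {[3\ell-3,\ 3\ell+3)},\\
{[4\ell-55,\ 4\ell-54)}, & {[4\ell-42,\ 4\ell-40)}, & {[4\ell-38,\ 5\ell-59)},\\
{[5\ell-57,\ 5\ell-45)}, & {[5\ell-43,\ 5\ell-41)}, & {[5\ell-39,\ 5\ell-37)},\\
{[5\ell-31,\ 5\ell-21)}, & {[5\ell-7,\ 5\ell+3)}, & {[6\ell-59,\ 6\ell)}.
\end{array}
\]
We define
\[
\Lambda_{\ell,h}=e\N_0\cup\{he-1-a\mid a\in B_0\}\cup[he,\infty).
\]
\end{definition}

Every non-zero element of $\Lambda_{\ell,h}$ is at least $e$, and those which
are not multiples of $e$ are at least $(h-1)e$. So $\Lambda_{\ell,h}$ is a
numerical semigroup. It is non-ordinary, with multiplicity $e$, conductor
$c=he$ and dominant $d=c-1-\ell$.

\begin{theorem}\label{thm:counter}
The semigroup $\Lambda_{\ell,h}$ satisfies
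\[
\lambda_m\leq c+d-e-(\ell-109),
\]
with equality if $\ell\geq137$. In particular, \eqref{eq:conj} fails for every
$\ell\geq110$ and every $h\geq2$.
\end{theorem}

\begin{IEEEproof}
We have $B=B_0\cup\{je-1\mid 2\leq j\leq h\}$. For $t\leq 8\ell$ we may
therefore replace $B$ by $B_0$ in Proposition~\ref{prop:criterion}.

Reading off the endpoints of the twelve intervals, we get
$(1-z)B_0(z)=\sum_{i=1}^6z^{i\ell}P_i$, where
\begin{align*}
P_1&=1-z,\qquad P_2=1-z^{24},\qquad P_3=z^{-3}-z^3,\\
P_4&=z^{-55}-z^{-54}+z^{-42}-z^{-40}+z^{-38},\\
P_5&=-z^{-59}+z^{-57}-z^{-45}+z^{-43}-z^{-41}+z^{-39}-z^{-37}
      +z^{-31}-z^{-21}+z^{-7}-z^{3},\\
P_6&=z^{-59}-1 .
\end{align*}
Consequently,
\[
(1-z)B_0(z)^2=\sum_{k=2}^{12}z^{k\ell}Q_k,\qquad
Q_k=\frac1{1-z}\sum_{i+j=k}P_iP_j ,
\]
where each $Q_k$ is expanded in increasing powers of $z$. Write
$\blk uv=z^u+\dots+z^{v-1}$. Dividing $P_1,P_2,P_3$ by $1-z$ gives $1$,
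$\blk0{24}$ and $\blk{-3}3$ respectively. Hence
\begin{align*}
Q_2&=1-z,\\
Q_3&=2-2z^{24},\\
Q_4&=2z^{-3}-2z^3+\blk0{24}-\blk{24}{48},\\
Q_5&=2P_4+2\blk{-3}3-2\blk{21}{27},\\
Q_6&=2P_5+2P_4\blk0{24}+\blk{-6}0-\blk06,\\
Q_7&=2P_6+2P_5\blk0{24}+2P_4\blk{-3}3 .
\end{align*}
The three products which appear here are
\begin{align*}
P_4\blk0{24}={}&z^{-55}+\blk{-42}{-40}+\blk{-38}{-31}+\blk{-30}{-18}
                +\blk{-16}{-14},\\
P_4\blk{-3}3={}&z^{-58}-z^{-52}+\blk{-45}{-43}+\blk{-41}{-39}+\blk{-37}{-35},\\
-P_5\blk0{24}={}&\blk{-59}{-57}+\blk{-45}{-43}+\blk{-41}{-39}+\blk{-37}{-35}\\
 &+\blk{-33}{-31}+\blk{-19}{-17}+\blk{-15}{-13}+\blk{17}{27}.
\end{align*}
In $Q_6$, the positive terms of $P_5$ have exponents $-57,-43,-39,-31,-7$. This
set of exponents, the support of $P_4\blk0{24}$ and the interval $[-6,0)$ are
pairwise disjoint subsets of $[-59,0)$. In $Q_7$ all the positive terms cancel:
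\begin{equation}\label{eq:Q7}
Q_7=-2\bigl(z^{-52}+\blk{-33}{-31}+\blk{-19}{-17}+\blk{-15}{-13}+1
+\blk{17}{27}\bigr).
\end{equation}
So, for $2\leq k\leq7$, we have $Q_k\leq2Y_k(z)$ coefficient by coefficient,
where $Y_k$ is given in Table~\ref{tab:Y}. The sets $k\ell+Y_k$ are pairwise
disjoint, and they are all contained in $B_0$. Thus
\begin{equation}\label{eq:low}
\sum_{k=2}^7z^{k\ell}Q_k\leq 2B_0(z)
\end{equation}
coefficient by coefficient.

It remains to look at $k\geq8$. The lowest terms of $Q_8$ come from $P_4^2$,
and they are
\begin{equation}\label{eq:Q8}
Q_8=z^{-110}-z^{-109}+2z^{-97}+\cdots .
\end{equation}
For $k\geq9$, all exponents in $z^{k\ell}Q_k$ are at least
$9\ell-118\geq8\ell-8$. Together with \eqref{eq:low}, this gives
$b(t)\leq2\chi(t\in B)$ for all $t<8\ell-110$. Hence $\tau\geq8\ell-110$. Since
$c\geq12\ell$, both alternatives in Proposition~\ref{prop:criterion} give
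\[
\lambda_m\leq2c-2-(8\ell-110)=c+d-e-(\ell-109).
\]

If $\ell\geq137$, the left-hand side of \eqref{eq:low} has degree
$7\ell+26<8\ell-110$. So $b(8\ell-110)=1$, while $8\ell-110\notin B$. Then
$\tau=8\ell-110\leq c-2$, and equality holds.
\end{IEEEproof}

\begin{table}[t]
\caption{Sets containing the exponents of the positive terms of $Q_k$}
\label{tab:Y}
\centering
\begin{tabular}{|c|c|}
\hline
$k$ & $Y_k$\\ \hline
$2$ & $\{0\}$\\
$3$ & $\{0\}$\\
$4$ & $\{-3\}\cup[0,24)$\\
$5$ & $\{-55,-42,-38\}\cup[-3,3)$\\
$6$ & $[-59,0)$\\
$7$ & $\emptyset$\\ \hline
\end{tabular}
\end{table}

\begin{example}
The first member of the family is
\begin{align*}
\Lambda_{110,2}={}&\{0\}\cup[660,718]\cup[767,776]\cup[791,800]
 \cup\{807,808,811,812\}\cup[815,826]\\
&\cup[829,917]\cup\{920,921,934\}\cup[987,992]\cup[1076,1099]
 \cup\{1209\}\cup[1320,\infty).
\end{align*}
It has $e=660$, $d=1209$ and $c=1320$. By \eqref{eq:Q7} and \eqref{eq:Q8},
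$b(770)=b(771)=-1$, $b(t)=0$ for $772\leq t\leq782$, and $b(783)=2$. So
$\tau=783$ and
\[
\lambda_m=1855<1869=c+d-e .
\]
We do not claim that this is the smallest counterexample, nor that it is a
Weierstrass semigroup.
\end{example}

\begin{remark}
The construction works because the interval of $B_0$ near $2\ell$ is longer
than the one near $3\ell$. Near $7\ell$, the two ends of the long interval
$[4\ell-38,5\ell-59)$ contribute to $b$ with opposite signs. The left end is
paired with the interval near $3\ell$ and contributes a total of $12$. The right
end is paired with the interval near $2\ell$ and contributes a total of $-48$.
The short intervals are placed so that the cancellation holds term by term.
\end{remark}

\section{On the inversions of a set closed under a translation}\label{sec:ineq}

We now show that, if $K+e\subseteq K$, the decreases of $E$ carry a fixed
proportion of its weighted variation. The use of Parseval's identity to force
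oscillation in a representation function goes back to Erd\H{o}s and Fuchs
\cite{ErFu}, and the monotonicity of such functions was studied by Erd\H{o}s,
S\'ark\"ozy and S\'os \cite{ErSaSo}. Here we apply Parseval's identity over the
$e$th roots of unity.

Throughout this section $K$ is a tail set with $K+e\subseteq K$, where
$e\geq2$. We fix an integer $N\geq2$ with
\begin{equation}\label{eq:N}
N\geq 20000\,e\log N,
\end{equation}
and we put
\[
\rho=1-\frac1N,\qquad q=\rho^e,\qquad \eta=1-q\leq\frac eN,\qquad
\Gamma=\sum_t|\Delta(t)|\rho^t .
\]

\begin{proposition}\label{prop:main}
With this notation, $G(\rho)\leq\Gamma/3$.
\end{proposition}

Translating $K$ multiplies $G(\rho)$ and $\Gamma$ by the same power of $\rho$.
So we may assume that, among all half-lines $[L,\infty)$, the half-line
$[0,\infty)$ has the smallest symmetric difference with $K$. Comparing it with
$[D,\infty)$ and $[-D,\infty)$, we get
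\begin{equation}\label{eq:half}
\#([0,D)\cap K)\geq \frac D2,\qquad \#([-D,0)\setminus K)\geq \frac D2
\qquad\text{for all }D\geq1 .
\end{equation}

For $0\leq r<e$, let $w_r$ be the least element of $K$ congruent to $r$ modulo
$e$. Since $K+e\subseteq K$,
\begin{equation}\label{eq:apery}
\sigma(z)=\sum_{r=0}^{e-1}\frac{z^{w_r}-z^r}{1-z^e}.
\end{equation}
Define
\[
\mu_r=\frac{\rho^{w_r}-\rho^r}{1-q},\qquad M=\sum_r|\mu_r|,\qquad
V=\sum_r\mu_r^2,\qquad U(y)=\sum_r\rho^r\mu_ry^r .
\]
If $M=0$ then $\sigma=G=0$ and there is nothing to prove, so we assume $M>0$.
By \eqref{eq:apery} and the equality $\rho^{w_r}+\rho^r=2\rho^r+\eta\mu_r$,
every $e$th root of unity $\zeta$ satisfies
\begin{equation}\label{eq:roots}
\sigma(\rho\zeta)=\sum_r\mu_r\zeta^r,\qquad
\sigma(\rho^2\zeta^2)=\frac1{1+q}\Bigl(2U(\zeta^2)+\eta\sum_r\mu_r^2\zeta^{2r}\Bigr).
\end{equation}
The proposition will follow from three lemmas.

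\begin{lemma}\label{lem:G}
$G(\rho)\leq\eta(V+M)$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:identity} and by \eqref{eq:roots} with $\zeta=1$,
\[
2G(\rho)\leq(1+\rho)\sigma(\rho^2)-2\sigma(\rho)
=\frac{1+\rho}{1+q}\,\eta V
+2\sum_r\mu_r\Bigl(\frac{(1+\rho)\rho^r}{1+q}-1\Bigr).
\]
Since $2q\leq(1+\rho)\rho^r\leq2$, each bracket has absolute value at most
$\eta$. So the right-hand side is at most $2\eta V+2\eta M$.
\end{IEEEproof}

\begin{lemma}\label{lem:M}
$M\leq12\,\Gamma\log N$.
\end{lemma}

\begin{IEEEproof}
The coefficients of $\sigma$ in one residue class modulo $e$ all have the same
sign. Therefore
\[
M=\sum_{x\in K,\ x<0}\rho^x+\sum_{a\notin K,\ a\geq0}\rho^a .
\]
For $t\neq0$ let $\omega(t)=1/|t|+1/N$. Give the weight
$\omega(x+a)\rho^{x+a}$ to each inversion $(x,a)$ with $x+a\neq0$.

Let $x\in K$ be negative. By \eqref{eq:half}, there are at least $|x|/2$
inversions $(x,a)$ with $a<0$. Each has weight at least $\rho^x/(2|x|)$, so
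their total weight is at least $\rho^x/4$.

Let $a\notin K$ be non-negative. Then $a\geq1$ by \eqref{eq:half}. Put
$S=\sum_{0\leq x<a}\rho^x$, and note that $S/a\geq\rho^a$ and $S/N=1-\rho^a$.
By \eqref{eq:half} and partial summation,
$\sum_{x\in K\cap[0,a)}\rho^x\geq S/2$. So the inversions $(x,a)$ with
$x\geq0$ have total weight at least
\[
\rho^a\Bigl(\frac1{2a}+\frac1N\Bigr)\frac S2
\geq\frac{\rho^a}4\Bigl(\frac Sa+\frac SN\Bigr)\geq\frac{\rho^a}4 .
\]

No inversion has been used twice. Hence
$M\leq4\sum_{t\neq0}\omega(t)E(t)\rho^t$. Now
$E(t)=\sum_{s\leq t}\Delta(s)$ gives $E(t)\rho^t\leq\Gamma$ for all $t$, and
also $\sum_tE(t)\rho^t=NG(\rho)\leq N\Gamma$. Using
$\omega(t)\leq\chi(|t|\leq N)/|t|+2/N$, we obtain
\[
M\leq4\bigl(2(1+\log N)\Gamma+2\Gamma\bigr)\leq12\,\Gamma\log N ,
\]
because $\log N\geq4$ by \eqref{eq:N}.
\end{IEEEproof}

\begin{lemma}\label{lem:V}
$V\leq520M+8\,\Gamma\log N$.
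\end{lemma}

\begin{IEEEproof}
Let $\zeta_j=\exp(2\pi ij/e)$ for $-e/2<j\leq e/2$. The map
$\zeta\mapsto\zeta^2$ is at most two-to-one on these roots. So Parseval's
identity and \eqref{eq:roots} give
\begin{equation}\label{eq:parseval}
\sum_j|\sigma(\rho\zeta_j)|^2=eV,\qquad \sum_j|U(\zeta_j^2)|^2\leq2eV .
\end{equation}

We first remove the term $j=0$. If $r\in K$ then $\mu_r\geq0$, and if
$r-e\notin K$ then $\mu_r\leq0$. By \eqref{eq:half} with $D=e$, at most $e/2$
of the $\mu_r$ are negative and at most $e/2$ are positive. The Cauchy--Schwarz
inequality then gives $\sigma(\rho)^2=(\sum_r\mu_r)^2\leq eV/2$. Hence
\begin{equation}\label{eq:nonzero}
\frac{eV}2\leq\sum_{j\neq0}|\sigma(\rho\zeta_j)|^2 .
\end{equation}

Put $J=e/M$. There are at most $2J$ terms with $0<|j|\leq J$, and each is at
most $M^2$. So they contribute at most $2eM$ to \eqref{eq:nonzero}.

For the other terms let $z=\rho\zeta_j$. We have $|G(z)|\leq\Gamma$ and
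\[
|1-z|\geq\sqrt\rho\,|1-\zeta_j|\geq4\sqrt\rho\,|j|/e\geq2|j|/e .
\]
By \eqref{eq:identity},
$|1-z|\,|\sigma(z)|^2\leq2(\Gamma+|\sigma(z)|+|\sigma(z^2)|)$. So, by
\eqref{eq:roots},
\[
|\sigma(\rho\zeta_j)|^2\leq\frac e{|j|}
\bigl(\Gamma+\eta V+|\sigma(\rho\zeta_j)|+2|U(\zeta_j^2)|\bigr).
\]
We sum this over $|j|>J$. In our range of $j$ we have
$\sum_{j\neq0}1/|j|\leq2(1+\log e)\leq2\log N$ and
$\sum_{|j|>J}1/j^2\leq4/J=4M/e$. By Cauchy--Schwarz and \eqref{eq:parseval},
\[
\sum_{|j|>J}\frac{|\sigma(\rho\zeta_j)|+2|U(\zeta_j^2)|}{|j|}
\leq\sqrt{\frac{4M}e}\,\bigl(\sqrt{eV}+2\sqrt{2eV}\bigr)\leq8\sqrt{MV}.
\]
Inserting these estimates in \eqref{eq:nonzero} and dividing by $e$, we find
\[
\frac V2\leq2M+2(\Gamma+\eta V)\log N+8\sqrt{MV}.
\]
Now $2\eta V\log N\leq V/8$ by \eqref{eq:N}, and $8\sqrt{MV}\leq V/8+128M$.
Thus $V/4\leq130M+2\Gamma\log N$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:main}]
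By Lemmas~\ref{lem:G}, \ref{lem:M} and \ref{lem:V}, and by \eqref{eq:N},
\[
G(\rho)\leq\frac eN\,(521\cdot12+8)\,\Gamma\log N
\leq\frac{6260}{20000}\,\Gamma\leq\frac\Gamma3 .
\]
\end{IEEEproof}

\section{On the order bound for arbitrary semigroups}\label{sec:bound}

\begin{theorem}\label{thm:bound}
There is an absolute constant $C$ such that every non-ordinary numerical
semigroup with multiplicity $e$ and conductor $c$ satisfies
$\tau+2\leq\frac12Ce(\log e)^2$ and
\[
\lambda_m\geq2c-Ce(\log e)^2 .
\]
One may take $C=3\cdot10^8$.
\end{theorem}

\begin{IEEEproof}
Let $K$ be the canonical ideal of Section~\ref{sec:inv}, so that $\min K=0$,
and let $N=\lceil10^6e\log e\rceil$. Since $e\geq2$, we have
$N\leq2^{20}e^2$ and hence $\log N\leq22\log e$. So \eqref{eq:N} holds. Put
\[
\Gamma_-=\sum_{\Delta(t)<0}|\Delta(t)|\rho^t .
\]
Then $\Gamma=G(\rho)+2\Gamma_-$, and Proposition~\ref{prop:main} gives
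$G(\rho)\leq\Gamma_-$.

Since $(0,\ell)$ is an inversion and $\ell<e$,
\[
G(\rho)=\frac1N\sum_tE(t)\rho^t\geq\frac{\rho^\ell}N\geq\frac1{2N}.
\]
On the other hand, if $\Delta(t)<0$ then $t\geq\tau$ and
$|\Delta(t)|\leq E(t-1)\leq t$. Therefore
\[
\Gamma_-\leq\rho^{\tau/2}\sum_{t\geq0}t\rho^{t/2}
\leq\frac{\rho^{\tau/2}}{(1-\sqrt\rho)^2}
\leq4N^2\exp\Bigl(-\frac\tau{2N}\Bigr).
\]
Comparing the two estimates, we get $\tau\leq6N\log(2N)\leq138N\log e$. Hence
$\tau+2\leq1.5\cdot10^8\,e(\log e)^2$.

If $\tau\leq c-2$, then $\lambda_m=2c-(\tau+2)$ by
Proposition~\ref{prop:criterion}. Otherwise $c<\tau+2$, and
$\lambda_m\geq0>2c-2(\tau+2)$. In both cases the stated bound follows.
\end{IEEEproof}

We have made no attempt to reduce the value of $C$.

\begin{corollary}
Let $\Lambda$ be a non-ordinary numerical semigroup with
$c\geq\frac12Ce(\log e)^2$. Then the least integer $m$ such that
$d_{ORD}(C_i)=\nu_{i+1}$ for all $i\geq m$ is
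\[
m=2c-g-2-\tau .
\]
The number $\tau$ is determined by the pattern of gaps and non-gaps among the
last $\lfloor\frac12Ce(\log e)^2\rfloor$ integers below the conductor.
\end{corollary}

\begin{IEEEproof}
By Theorem~\ref{thm:bound}, $\tau\leq c-2$. So $\lambda_m=2c-2-\tau\geq c$ by
Proposition~\ref{prop:criterion}, and $m=\lambda_m-g$. The last assertion holds
because the values $E(s)$ with $s\leq t$ depend only on $K\cap[0,t]$.
\end{IEEEproof}

For each multiplicity, the hypothesis of the corollary excludes only finitely
many non-ordinary semigroups.

\begin{example}
For $e\geq2$ and $h\geq2$, the semigroup $e\N_0\cup[he,\infty)$ is acute, with
$c=he$ and $c'=d=c-e$. By Corollary~\ref{cor:acute}, $\lambda_m=2c-2e$. So the
largest value of $2c-\lambda_m$ over all non-ordinary semigroups of
multiplicity $e$ lies between $2e$ and $Ce(\log e)^2$.
\end{example}

\begin{remark}
We do not know where in this range the truth lies. The semigroups of
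Theorem~\ref{thm:counter} with $\ell\geq137$ have
$2c-\lambda_m=\frac43e-108$. They refute \eqref{eq:conj}, but not its weaker
consequences $\lambda_m\geq2c-2e$ and $\lambda_m\geq c$, and we leave these two
inequalities open.
\end{remark}

\end{document}
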